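\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{ther}{Theorem}
\renewcommand{\thether}{\Alph{ther}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem*{claim}{Claim}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tD}{\widetilde D}
\newcommand{\oG}{\overline G}
\numberwithin{equation}{section}

\begin{document}

\title{Definable Kirszbraun Theorems for H\"older Maps and Other Moduli of Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a definably complete expansion of an ordered field, Kirszbraun's Theorem holds for definable maps, as shown by Aschenbrenner and Fischer. We prove that definable H\"older maps also extend definably with the same constant, and that a Lipschitz constant can be preserved at the same time. An arbitrary concave modulus of continuity can be preserved up to a factor $1+\varepsilon$. We also answer their question about locally definable maps. In that setting Kirszbraun's Theorem fails in general, although its analogue for H\"older exponents less than $1$ is true.
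\end{abstract}

\maketitle

\section*{Introduction}

\noindent
A map $f\colon S\to\R^n$, where $S\subseteq\R^m$, {\bf has modulus $\omega$} if
\[
\norm{f(x)-f(x')}\leq\omega\big(\norm{x-x'}\big)\qquad\text{for all $x,x'\in S$.}
\]
If $t\mapsto\omega(\sqrt t)^2$ is concave, then every such map has an extension to $\R^m$ with the same modulus. For linear $\omega$ this is Kirszbraun's Theorem, and the general case goes back to Gr\"unbaum and Zarantonello \cite{GZ}; see also \cite{Minty} and \cite[Theorem~1.12]{BL}. The extension is built one point at a time, so one learns nothing about its complexity. In particular, the following is left open:
\begin{quote}
{\it Does a semialgebraic $\frac12$-H\"older map have a semialgebraic extension with the same H\"older constant?}
\end{quote}

Let $\mathfrak R$ be an expansion of an ordered field $R$ which is {\bf definably complete}: bounded non-empty definable subsets of $R$ have suprema in $R$. All o-minimal expansions of ordered fields and all expansions of the real field are of this kind. Aschenbrenner and Fischer \cite[Theorem~A]{AF} proved that definable $L$-Lipschitz maps have definable $L$-Lipschitz extensions, by adapting a construction of Bauschke and Wang \cite{BW}. Another proof comes from the explicit formula of Azagra, Le~Gruyer and Mudarra \cite{ALM}, as Parusi\'nski and Rainer \cite{PR} observed.

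For non-linear $\omega$, the definable results known to us lose a factor depending on the dimension. McShane's formula \cite{McShane}, applied to each coordinate, gives the modulus $\sqrt n\,\omega$ \cite[Proposition~5.3]{AF}, and the H\"older selection theorems of \cite{PR} also involve dimensional constants. Over $\R$ one can turn H\"older maps into Lipschitz maps by Schoenberg's embedding of $(\R^m,\norm{x-x'}^\alpha)$ into Hilbert space \cite{Schoenberg}. But for $\alpha<1$ this requires infinitely many dimensions \cite{LRW}, and the explicit formulas then cease to be first-order.

By a {\bf modulus} we mean a definable function $\omega\colon R^{\geq0}\to R^{\geq0}$, continuous at $0$ and vanishing exactly at $0$, such that $t\mapsto\omega(\sqrt t)^2$ is concave. (The last condition holds if $\omega$ is concave.) We say that $\omega$ is of {\bf H\"older type} if there is an integer $N\geq2$ with
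\[
\omega(Nt)\leq\tfrac12N\,\omega(t)\qquad\text{for all $t\geq0$.}
\]
Examples are $Ct^\alpha$ for rational $\alpha\in(0,1)$, the same for real $\alpha\in(0,1)$ if $R=\R$ and $t^\alpha$ is definable, and minima of finitely many moduli of H\"older type.

\begin{ther}\label{thm:A}
Suppose $\mathfrak R$ is definably complete. Let $\omega$ be a modulus, and let $f\colon S\to R^n$, $S\subseteq R^m$, be a definable map with modulus $\omega$.
\begin{enumerate}
\item If $\omega$ is of H\"older type, then $f$ has a definable extension $F\colon R^m\to R^n$ with modulus $\omega$.
\item In general, for each rational $\varepsilon>0$, $f$ has a definable extension $F\colon R^m\to R^n$ with modulus $(1+\varepsilon)\omega$.
\end{enumerate}
In both cases, if $f$ is also $L$-Lipschitz, then $F$ can be chosen to be $L$-Lipschitz as well.
\end{ther}

This contains the theorem of Aschenbrenner and Fischer. For semialgebraic maps it gives extension without loss for all rational exponents $0<\alpha\leq1$. We do not know whether $\varepsilon$ can be removed from (2). Part (1) is a case of a result about definable metric spaces, Theorem~\ref{thm:acute}. That result also yields a definable version of Minty's theorem \cite{Minty} on H\"older maps with exponent at most $\frac12$ on arbitrary metric spaces.

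Now let $R=\R$. A set is {\bf locally definable} if its intersection with each ball is definable, and a map is locally definable if its graph is. Subanalytic sets are the main example. In \cite[Section~6.1]{AF} it is shown that a locally definable $L$-Lipschitz map has a locally definable $(L+\varepsilon)$-Lipschitz extension, and that $\varepsilon$ is not needed for bounded maps. Question~6.5 of that paper asks whether it is ever needed. Our second theorem gives a complete answer, for H\"older maps too.

\begin{ther}\label{thm:B}
Let $\mathfrak R$ be an expansion of the real field, let $m,n\geq1$, and let $0<\alpha\leq1$ be such that $t\mapsto t^\alpha$ is definable. The following are equivalent:
\begin{enumerate}
\item every locally definable $\alpha$-H\"older map $S\to\R^n$, $S\subseteq\R^m$, has a locally definable extension to $\R^m$ with the same H\"older constant;
\item $\alpha<1$, or $\min\{m,n\}=1$, or $\Z$ is definable.
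\end{enumerate}
\end{ther}

Thus Kirszbraun's Theorem is false for subanalytic maps as soon as $m,n\geq2$.

The proof of Theorem~\ref{thm:A} rests on the following identity for $\oG=\frac12(G+G')$:
\begin{equation}\label{eq:cross}\tag{$*$}
\oG(x)-\oG(x')=\tfrac12\big(G(x)-G'(x')\big)+\tfrac12\big(G'(x)-G(x')\big).
\end{equation}
To control $\oG$ it suffices to compare values of $G'$ with values of $G$. Hence all values of $G'$ can be chosen independently of each other, and so definably. The same crossing of terms underlies the proximal average in \cite{BW}. We use \eqref{eq:cross} finitely many times to obtain a possibly discontinuous extension whose error is small compared to the distance from $S$, and then we smooth this extension. For moduli of H\"older type we can run the argument with a smaller metric, which leaves room to absorb the error completely.

\subsection*{Organization of the paper}
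Section~\ref{sec:prelim} collects basic facts. Moduli of H\"older type are treated in Section~\ref{sec:acute}, and general moduli in Section~\ref{sec:general}. In Section~\ref{sec:A} we prove a Kirszbraun theorem with side conditions and finish the proof of Theorem~\ref{thm:A}. Section~\ref{sec:B} contains the proof of Theorem~\ref{thm:B}.

\subsection*{Conventions and notations}
Throughout, $\mathfrak R$ is definably complete, definitions may use parameters, $m,n\geq1$, and $S\neq\emptyset$. Norms are Euclidean, and $B(x,t)$ is the closed ball with center $x$ and radius $t$. {\bf Non-expansive} means $1$-Lipschitz. {\bf Weights} are elements $\mu_i\geq0$ of $R$ with sum $1$. Since $R$ may be non-archimedean, constants which govern the length of an iteration are always taken to be rational.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definable completeness}
The field $R$ is real closed \cite{Miller}, so semialgebraic statements with rational coefficients may be checked over $\R$. Convex hulls of definable sets are definable, by Carath\'eodory's Theorem. Let $\{C_i\}_{i\in I}$ be a non-empty definable family of non-empty closed bounded subsets of $R^n$. We use three facts.
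\begin{itemize}
\item[(F1)] There is a definable map $g$ on $I$ with $g(i)\in C_i$ for all $i$ \cite[Proposition~1.8]{Miller}.
\item[(F2)] If $I\subseteq R$ and the family is monotone, then $\bigcap_iC_i\neq\emptyset$ \cite[Lemma~1.9]{Miller}.
\item[(F3)] If the $C_i$ are convex and any $n+1$ of them meet, then $\bigcap_iC_i\neq\emptyset$ \cite[Theorem~B]{AF}.
\end{itemize}
The last fact combines with the usual argument for Kirszbraun's Theorem as follows.

\begin{lemma}\label{lem:balls}
A non-empty definable family of closed balls in $R^n$ has a common point, provided that for all members $B(y_0,\varrho_0),\dots,B(y_n,\varrho_n)$ and all weights $\mu_i$,
\[
\tfrac12\sum_{i,j}\mu_i\mu_j\norm{y_i-y_j}^2\leq\sum_i\mu_i\varrho_i^2.
\]
\end{lemma}
\begin{proof}
By (F3) we need only consider $n+1$ balls. Let $y$ minimize $\max_i(\norm{y-y_i}^2-\varrho_i^2)$. Then $y$ lies in the convex hull of those $y_i$ for which the maximum is attained, since otherwise a small move towards this hull lowers the maximum. Write $y=\sum\mu_iy_i$ accordingly. The maximum equals
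\[
\sum_i\mu_i\big(\norm{y-y_i}^2-\varrho_i^2\big)=\tfrac12\sum_{i,j}\mu_i\mu_j\norm{y_i-y_j}^2-\sum_i\mu_i\varrho_i^2\leq0.\qedhere
\]
\end{proof}

If the family depends definably on a parameter, then by (F1) the common point can be chosen definably in this parameter.

\subsection{Moduli}\label{sec:moduli}
Let $\omega$ be a modulus and $\theta(t):=\omega(\sqrt t)^2$. Since $\theta$ is concave and non-negative, $\omega$ is increasing and $\omega(t)/t$ is decreasing (in the weak sense). Hence $\omega$ is subadditive, and $\omega(qt)\leq q\,\omega(t)$ for $q\geq1$. For $t>0$ put
\[
\lambda(t):=\inf_{0\leq s<t}\frac{\theta(t)-\theta(s)}{t-s},\qquad b(t):=\theta(t)-\lambda(t)t.
\]
Then $\lambda$ is decreasing, $\lambda,b\geq0$, and $\theta(s)\leq\lambda(t)s+b(t)$ for all $s\geq0$. If $\omega$ is of H\"older type, then $\theta(t/N^2)\geq4\theta(t)/N^2$, and so
\begin{equation}\label{eq:b}
b(t)\geq\theta(t/N^2)-\lambda(t)t/N^2\geq3\theta(t)/N^2.
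\end{equation}

For a symmetric function $d\colon X\times X\to R$ write
\[
\Gamma_d(x;x_1,x_2):=\tfrac12\big(d(x,x_1)^2+d(x,x_2)^2-d(x_1,x_2)^2\big).
\]
Consider the following condition on a pseudometric $d$:
\begin{equation}\label{eq:K}\tag{K}
\sum_{i,j}\mu_i\mu_j\Gamma_d(x;x_i,x_j)\geq0\qquad\text{for all $x,x_0,\dots,x_n\in X$ and $\mu_i\geq0$.}
\end{equation}
It holds in $R^m$, where the sum is $\norm{\sum\mu_i(x_i-x)}^2$. It is known as the Lang--Schroeder--Sturm inequality, and also holds in Alexandrov spaces of non-negative curvature \cite{LS,Sturm}. The next lemma is a form of the inequality behind the theorem of \cite{GZ}, with a remainder term retained.

\begin{lemma}\label{lem:GZ}
Suppose $d$ satisfies \eqref{eq:K}. Let $x,x_0,\dots,x_l\in X$ with $l\leq n$, let $\lambda_0\geq\dots\geq\lambda_l\geq0$, and let $b_0,\dots,b_l\geq0$. Suppose $k_i$ and $k_{ij}=k_{ji}$ satisfy $k_{ii}=0$ and
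\[
k_i\geq\lambda_id(x,x_i)^2+b_i,\qquad k_{ij}\leq\lambda_jd(x_i,x_j)^2+b_j\quad(i<j).
\]
Then $\sum_{i,j}\mu_i\mu_j(k_i+k_j-k_{ij})\geq\sum_i\mu_i^2b_i$ for all $\mu_i\geq0$.
\end{lemma}
\begin{proof}
Put $\Gamma_{ij}:=\Gamma_d(x;x_i,x_j)$ and $\lambda_{l+1}:=0$. For $i\leq j$ we have $k_i+k_j-k_{ij}\geq2\lambda_j\Gamma_{ij}+b_i$. Moreover,
\[
\sum_{i,j}\mu_i\mu_j\lambda_{\max\{i,j\}}\Gamma_{ij}=\sum_{h=0}^l(\lambda_h-\lambda_{h+1})\sum_{i,j\leq h}\mu_i\mu_j\Gamma_{ij}\geq0.\qedhere
\]
\end{proof}

\section{Acute Pseudometrics}\label{sec:acute}

\noindent
In this section $X$ is a definable set, and the dimension $n$ of the target is fixed.

\begin{definition}
A definable pseudometric $D\colon X\times X\to R$ is {\bf acute} if it has the following two properties.
\begin{itemize}
\item[(A1)] There is a rational $c\in(0,1]$ such that for all $x,x_0,\dots,x_n\in X$ and $\mu_i\geq0$,
\[
\sum_{i,j}\mu_i\mu_j\Gamma_D(x;x_i,x_j)\geq c\sum_i\mu_i^2D(x,x_i)^2.
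\]
\item[(A2)] For each rational $\eta>0$ there is an integer $\Lambda\geq1$ such that
\[
D(x,x_2)\geq\Lambda D(x,x_1)\quad\Longrightarrow\quad|D(x_1,x_2)-D(x,x_2)|\leq\eta D(x,x_1).
\]
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:examples}
Let $d$ be a definable pseudometric on $X$. Then $\sqrt d$ is acute. If $d$ satisfies \eqref{eq:K} and $\omega$ is of H\"older type, then $\omega\circ d$ is acute.
\end{lemma}
\begin{proof}
For $D=\sqrt d$ all values of $\Gamma_D$ are non-negative, which gives (A1) with $c=1$. Also $D(x,x_2)\,|D(x_1,x_2)-D(x,x_2)|\leq D(x,x_1)^2$, which gives (A2).

Let $D=\omega\circ d$. In (A1) the points with $d_i:=d(x,x_i)=0$ contribute nothing. Order the others by increasing $d_i$, and apply Lemma~\ref{lem:GZ} with $\lambda_i=\lambda(d_i^2)$, $b_i=b(d_i^2)$, $k_i=D(x,x_i)^2$ and $k_{ij}=D(x_i,x_j)^2$. By \eqref{eq:b} we obtain (A1) with $c=N^{-2}$.

For (A2), take $k$ with $2^{-k}\leq\eta$ and put $\Lambda:=N^k+1$. We may assume $s:=d(x,x_1)>0$. The hypothesis of (A2) gives $d(x,x_2)\geq\Lambda s$. So the smaller of $d(x,x_2)$ and $d(x_1,x_2)$, call it $t$, is at least $N^ks$. Therefore
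\[
|D(x_1,x_2)-D(x,x_2)|\leq s\,\omega(t)/t\leq N^{-k}\omega(N^ks)\leq\eta\,\omega(s).\qedhere
\]
\end{proof}

Our goal in this section is:

\begin{theorem}\label{thm:acute}
Let $D$ be an acute pseudometric on $X$. Every definable map $f\colon S\to R^n$, $S\subseteq X$, which is non-expansive for $D$ has a definable extension $X\to R^n$ which is non-expansive for $D$.
\end{theorem}

{\it For the rest of this section we fix such $D$ and $f$.} Put
\[
r(x):=\inf_{a\in S}D(x,a),\qquad s(x,x'):=r(x)+r(x').
\]
The function $r$ is non-expansive. The formulas $x\mapsto\inf_{a\in S}(f_k(a)+D(x,a))$ for the coordinates $f_k$ define a $\sqrt n$-Lipschitz extension of $f$, whose restriction to $\{r=0\}$ is non-expansive by continuity. So we may assume $S=\{r=0\}$.

\subsection{Shrinking the pseudometric}
Let $\kappa:=1/(2n)$.

\begin{lemma}\label{lem:shrink}
There are a definable pseudometric $\tD$ on $X$ and a rational $\gamma\in(0,\frac12]$ such that
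\begin{enumerate}
\item $\tD$ satisfies \textup{(A1)} with constant $c/2$;
\item $\max\{\kappa D,\,D-s\}\leq\tD\leq D$;
\item at each pair of points, $\tD=\kappa D$ or $\tD\leq D-2\gamma s$.
\end{enumerate}
The number $\gamma$ depends only on $n$ and the constants in \textup{(A1)} and \textup{(A2)}.
\end{lemma}
\begin{proof}
Let $\eta:=c\kappa^2/(14(n+1))$, take $\Lambda\geq1/\eta$ as in (A2), and let $\delta\leq\eta/(2\Lambda)$ be the reciprocal of a positive integer. For $t>0$ and $s\geq0$ put
\[
\varphi(t,s):=\max\Big\{\kappa,\Big(\frac t{t+s}\Big)^\delta\Big\},\qquad\varphi(0,s):=\kappa,
\]
and let $\tD:=D\cdot\varphi(D,s)$. Then (2) holds since $t/(t+s)\leq\varphi\leq1$. The inequality $(1-z)^\delta\leq1-\delta z$ gives (3) with $\gamma:=\frac12\delta\kappa^{1/\delta}$. By differentiating over $\R$ we find
\begin{align}
|t\varphi(t,s)-t'\varphi(t',s')|&\leq2|t-t'|+\delta|s-s'|,\label{eq:phi1}\\
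\min\{t,t'\}\,|\varphi(t,s)-\varphi(t',s')|&\leq\delta\big(|t-t'|+|s-s'|\big).\label{eq:phi2}
\end{align}

Let $x,x_1,x_2\in X$. For $i=1,2,3$ let $t_i$, $s_i$, $\varphi_i$ be the values of $D$, $s$, $\varphi(D,s)$ at the pairs $(x,x_1)$, $(x,x_2)$, $(x_1,x_2)$, respectively. Write $\Gamma$ and $\widetilde\Gamma$ for the values of $\Gamma_D$ and $\Gamma_{\tD}$ at $(x;x_1,x_2)$. We show that
\begin{equation}\label{eq:Gamma}
|\widetilde\Gamma-\varphi_1\varphi_2\Gamma|\leq7\eta\,t_1t_2.
\end{equation}
Assume $t_1\leq t_2$. Then $|t_3-t_2|\leq t_1$, $|s_3-s_2|\leq t_1$ and $|s_1-s_2|\leq t_3\leq2t_2$. If $t_1=0$, then $\Gamma=\widetilde\Gamma=0$, so let $t_1>0$.

Suppose first that $t_2\geq\Lambda t_1$. Then $t_1\leq\eta t_2$ and $|t_3-t_2|\leq\eta t_1$, and \eqref{eq:phi1} gives $|\varphi_3t_3-\varphi_2t_2|\leq3\eta t_1$. Hence $|\Gamma|\leq2\eta t_1t_2$ and $|\widetilde\Gamma|\leq5\eta t_1t_2$.

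Suppose now that $t_2<\Lambda t_1$. By \eqref{eq:phi2} we have $|\varphi_1-\varphi_2|\leq3\Lambda\delta$ and $t_3|\varphi_3-\varphi_2|\leq4\delta t_1$. Since $|\Gamma|\leq t_1t_2$, the identity
\[
\widetilde\Gamma-\varphi_1\varphi_2\Gamma=\tfrac12(\varphi_1^2-\varphi_2^2)t_1^2-\tfrac12(\varphi_3^2-\varphi_2^2)t_3^2+\varphi_2(\varphi_2-\varphi_1)\Gamma
\]
yields the bound $(6\Lambda+8)\delta t_1t_2\leq7\eta t_1t_2$. This proves \eqref{eq:Gamma}.

Given $x,x_0,\dots,x_n$ and $\mu_i\geq0$, apply (A1) for $D$ with each $\mu_i$ multiplied by the value of $\varphi(D,s)$ at $(x,x_i)$. With \eqref{eq:Gamma} and the Cauchy--Schwarz Inequality we get
\begin{align*}
\sum_{i,j}\mu_i\mu_j\Gamma_{\tD}(x;x_i,x_j)&\geq c\sum_i\mu_i^2\tD(x,x_i)^2-7\eta\Big(\sum_i\mu_iD(x,x_i)\Big)^2\\
&\geq\frac c2\sum_i\mu_i^2\tD(x,x_i)^2,
\end{align*}
which is (1). For two points with coefficients $\tD(x,x_2)$ and $\tD(x,x_1)$, both positive, (1) gives $\widetilde\Gamma\geq-\tD(x,x_1)\tD(x,x_2)$. If one of them vanishes, this holds because $\widetilde\Gamma=0$. So $\tD$ satisfies the triangle inequality.
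\end{proof}

\subsection{Rough extensions}
We now extend $f$ relative to $\tD$, allowing a small additive error. We start from the value of $f$ at an almost nearest point of $S$, and deform the distance between such points into $\tD$ in finitely many steps.

\begin{proposition}\label{prop:rough}
For each rational $\varepsilon\in(0,1]$ there is a definable extension $G\colon X\to R^n$ of $f$ with
\begin{equation}\label{eq:rough}
\norm{G(x)-G(x')}\leq\tD(x,x')+\varepsilon s(x,x')\qquad\text{for all $x,x'\in X$.}
\end{equation}
\end{proposition}
\begin{proof}
It is enough to obtain $3\varepsilon$ in place of $\varepsilon$. The definable set
\[
Y:=\big\{(x,a)\in X\times S:D(x,a)\leq2r(x)\big\}
\]
projects onto $X$. We pull back $r$, $s$ and $\tD$ along this projection, and let $D_0$ be the pull-back of $D$ along $(x,a)\mapsto a$. Both $D_0$ and $\tD$ satisfy (A1) with constant $c/2$, and $|D_0-\tD|\leq3s$. For $0\leq\tau\leq1$ and $u,u'\in Y$ (possibly equal) define $E_\tau(u,u')\geq0$ by
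\[
E_\tau(u,u')^2:=(1-\tau)D_0(u,u')^2+\tau\tD(u,u')^2+\varepsilon^2\big(r(u)^2+r(u')^2\big).
\]
We have $E_\tau\geq\min\{D_0,\tD\}$ and $E_\tau\geq\varepsilon s/2$, hence $D_0+\tD\leq8E_\tau/\varepsilon$. Since $|E_\tau^2-E_{\tau'}^2|\leq3s\,|\tau-\tau'|\,(D_0+\tD)$, it follows that
\begin{equation}\label{eq:path}
|E_\tau-E_{\tau'}|\leq24\,|\tau-\tau'|\,s/\varepsilon.
\end{equation}
Call a definable map $G\colon Y\to R^n$ {\bf $\tau$-good} if $\norm{G(u)-G(u')}\leq E_\tau(u,u')$ for all $u,u'$, and $G(x,a)=f(x)$ whenever $x\in S$. The map $(x,a)\mapsto f(a)$ is $0$-good. Put $\zeta:=c\varepsilon/(4(n+1))$.

\begin{claim}
If there is a $\tau$-good map and $|\tau'-\tau|\leq\zeta\varepsilon/48$, then there is a $\tau'$-good map.
\end{claim}

Let $G$ be $\tau$-good, and fix $u\in Y$. Take $u_0,\dots,u_n\in Y$ and weights $\mu_i$, and put $e_i:=E_\tau(u,u_i)$, so that $e_i\geq\varepsilon r(u)\geq\zeta r(u)$. Then
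\begin{align*}
&\sum_i\mu_ie_i^2-\tfrac12\sum_{i\neq j}\mu_i\mu_jE_\tau(u_i,u_j)^2\\
&\quad=\sum_{i,j}\mu_i\mu_j\big((1-\tau)\Gamma_{D_0}+\tau\Gamma_{\tD}\big)(u;u_i,u_j)+\varepsilon^2\Big(r(u)^2+\sum_i\mu_i^2r(u_i)^2\Big)\\
&\quad\geq\frac c2\sum_i\mu_i^2e_i^2\geq\frac c{2(n+1)}\Big(\sum_i\mu_ie_i\Big)^2\geq2\zeta r(u)\sum_i\mu_ie_i.
\end{align*}
Therefore
\[
\tfrac12\sum_{i,j}\mu_i\mu_j\norm{G(u_i)-G(u_j)}^2\leq\sum_i\mu_i\big(e_i-\zeta r(u)\big)^2.
\]
Lemma~\ref{lem:balls} and (F1) yield a definable map $G'\colon Y\to R^n$ with
\[
\norm{G'(u)-G(u')}\leq E_\tau(u,u')-\zeta r(u)\qquad\text{for all $u,u'\in Y$.}
\]
Taking $u'=u$ shows that $G'(u)=G(u)$ if $r(u)=0$. By \eqref{eq:cross}, the increments of $\frac12(G+G')$ are bounded by $E_\tau-\zeta s/2$, which is at most $E_{\tau'}$ by \eqref{eq:path}. This proves the claim.

Since $\zeta\varepsilon$ is a positive rational, finitely many applications of the claim produce a $1$-good map. Its increments are bounded by $\tD+\varepsilon s$. In particular, its values on the fiber of $Y$ over $x$ form a set of diameter at most $2\varepsilon r(x)$. Use (F1) to choose a point in the closure of this set for each $x$. The resulting map on $X$ extends $f$ and satisfies \eqref{eq:rough} with $3\varepsilon$.
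\end{proof}

\subsection{Smoothing}
Theorem~\ref{thm:acute} follows from Proposition~\ref{prop:rough} and the next lemma. The margin in its conclusion is needed in Section~\ref{sec:B}.

\begin{lemma}\label{lem:smooth}
Let $G\colon X\to R^n$ be definable and satisfy \eqref{eq:rough} with $0<\varepsilon\leq\gamma/(2n)$. Then there is a definable $F\colon X\to R^n$ with $\norm{F-G}\leq n\varepsilon r$ and
\[
\norm{F(x)-F(x')}\leq D(x,x')-\gamma\min\big\{D(x,x'),s(x,x')\big\}\qquad\text{for all $x,x'\in X$.}
\]
\end{lemma}
\begin{proof}
Define the coordinates of $F$ by
\[
F_k(x):=\inf_{x'\in X}\big(G_k(x')+\varepsilon r(x')+\tD(x,x')\big).
\]
Then $|F_k-G_k|\leq\varepsilon r$ by \eqref{eq:rough}, and $F_k$ is non-expansive for $\tD$. So the increments of $F$ are bounded both by $n\tD$ and by $\tD+2n\varepsilon s$. At a pair with $\tD=\kappa D$, the first bound is $D/2$. At any other pair, the second is at most $D-\gamma s$, by Lemma~\ref{lem:shrink}.
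\end{proof}

\section{Arbitrary Moduli}\label{sec:general}

\noindent
If $\omega$ is close to linear, there is no room to shrink the metric, and smoothing one coordinate at a time costs a factor $\sqrt n$. We avoid this by first making the rough extension nearly affine on small balls.

\begin{proposition}\label{prop:general}
Let $\omega$ be a modulus and $\varepsilon>0$ rational. Every definable map $f\colon S\to R^n$, $S\subseteq R^m$, with modulus $\omega$ has a definable extension to $R^m$ with modulus $(1+\varepsilon)\omega$.
\end{proposition}

As in Section~\ref{sec:acute} we may assume that $S$ is closed. Given $\delta\in(0,\frac12]$, put
\[
t(x):=\delta\operatorname{dist}(x,S),\qquad w(x):=\omega(t(x)),\qquad\ell(x):=w(x)/t(x)\quad(x\notin S),
\]
and
\[
k(x,x'):=\min\big\{\omega(\norm{x-x'}),\ \max\{\ell(x),\ell(x')\}\,\norm{x-x'}\big\},
\]
where the second entry is omitted if $x\in S$ or $x'\in S$. Note that $k(x,x')=\omega(\norm{x-x'})$ if $\norm{x-x'}\geq t(x)$, and that $k(x,x')\geq\ell(x)\norm{x-x'}$ if $\norm{x-x'}\leq t(x)$ and $x\notin S$.

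\begin{lemma}\label{lem:rough2}
For each rational $\eta>0$ there are $\delta\leq\eta$ and a definable extension $G\colon R^m\to R^n$ of $f$ such that for all $x,x'$,
\[
\norm{G(x)-G(x')}\leq(1+\eta)k(x,x')+\eta\big(w(x)+w(x')\big).
\]
\end{lemma}
\begin{proof}
Say that $(A,C)$ is attained if some definable extension $G$ of $f$ satisfies
\[
\norm{G(x)-G(x')}^2\leq A\,k(x,x')^2+C\big(w(x)^2+w(x')^2\big)\qquad\text{for all $x,x'$.}
\]
Evaluating $f$ at a definably chosen nearest point of $S$ gives a map with increments at most
\[
\omega(\norm{x-x'})+\delta^{-1}\big(w(x)+w(x')\big)\leq k(x,x')+2\delta^{-1}\big(w(x)+w(x')\big).
\]
Hence $(1+\delta,16\delta^{-3})$ is attained.

Suppose $G$ attains $(A,C)$, and put $A':=A(1-\delta)^{-2}$. Let $x\notin S$, and let $x_0,\dots,x_n$ be ordered by increasing $d_i:=\norm{x-x_i}$. Put
\[
(\lambda_i,b_i):=\begin{cases}(\ell(x)^2,0)&\text{if $d_i\leq t(x)$,}\\(\lambda(d_i^2),b(d_i^2))&\text{otherwise.}\end{cases}
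\]
In the first case $\ell(x_i)\leq\ell(x)/(1-\delta)$. So Lemma~\ref{lem:GZ} applies to $k_i=k(x,x_i)^2$ and $k_{ij}=(1-\delta)^2k(x_i,x_j)^2$, and for all weights we obtain
\[
\tfrac12\sum_{i,j}\mu_i\mu_j\norm{G(x_i)-G(x_j)}^2\leq\sum_i\mu_i\big(A'k(x,x_i)^2+Cw(x_i)^2\big).
\]
By Lemma~\ref{lem:balls} and (F1), there is a definable $G'$ with
\[
\norm{G'(x)-G(x')}^2\leq A'k(x,x')^2+Cw(x')^2\qquad\text{for all $x,x'$;}
\]
on $S$ we take $G'=f$. By \eqref{eq:cross}, $\frac12(G+G')$ attains $(A',C/2)$.

For $\delta=2^{-j}$, after $4j$ such steps we attain $\big((1+\delta)(1-\delta)^{-8j},16\delta\big)$. This pair of rationals tends to $(1,0)$ in $\R^2$ as $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Let $M$ be a large integer, and take $\delta$ and $G$ as in Lemma~\ref{lem:rough2} for $\eta:=M^{-2}$. The constants implicit in $O(\cdot)$ are integers depending only on $m$ and $n$. Put
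\[
\oG(x):=\eta^m\sum_{j\in\{1,\dots,M^2\}^m}G\big(x+\eta\,t(x)j\big).
\]
This is a definable extension of $f$.

Fix $u\notin S$, and write $t=t(u)$, $\ell=\ell(u)$, $h=\eta t$. The function $t(\cdot)$ is $\delta$-Lipschitz. So on $B(u,3mt)$ both $t(x)/t$ and $\ell(x)/\ell$ are $1+O(\eta)$, and
\begin{equation}\label{eq:coarse}
\norm{G(x)-G(x')}\leq\ell\norm{x-x'}+O(\ell h).
\end{equation}
Let $H(x):=\eta^m\sum_jG(x+hj)$. On $B(u,t)$ the map $H$ satisfies \eqref{eq:coarse}, and $\norm{\oG-H}=O(\ell h)$. Let $\Delta_iH(x):=H(x+he_i)-H(x)$, where $e_1,\dots,e_m$ is the standard basis. By telescoping, $\Delta_iH(x)$ is $\eta$ times the average of $G(x+hj+te_i)-G(x+hj)$ over the $j$ with $j_i=1$. Hence $\norm{\Delta_{i'}\Delta_iH}=O(\eta\ell h)$ on $B(u,t/2)$. Consider the affine map
\[
P_u(x):=H(u)+\sum_{i=1}^m\frac{x_i-u_i}h\,\Delta_iH(u),
\]
which depends definably on $u$ and satisfies $P_u(u)=\oG(u)$. Summing $O(M^2)$ second differences shows that $\norm{H-P_u}=O(\ell h)$ at all points $u+hv$ with $v\in\Z^m$ and $|v_i|\leq M$. By \eqref{eq:coarse} for $H$, we get an integer $C=C(m,n)\geq1$ with
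\begin{equation}\label{eq:affine}
\norm{\oG-P_u}\leq C\eta\,w(u)\qquad\text{on $B(u,t(u)/M)$.}
\end{equation}
Consequently the linear parts $A_u$ of the $P_u$ satisfy, in operator norm,
\begin{equation}\label{eq:linear}
\norm{A_x}\leq\big(1+O(1/M)\big)\ell(x),\qquad\norm{A_u-A_x}=O\big(\ell(x)/M\big)
\end{equation}
for $x\notin S$ and $u\in U_x:=B(x,t(x)/(4M))$. For the second estimate, note that \eqref{eq:affine} holds on $U_x$ for both $P_u$ and $P_x$.

Let $F:=f$ on $S$, and for $x\notin S$ define the coordinates of $F$ by
\[
F_i(x):=\inf\Big\{P_{u,i}(x)+\frac{64C\ell(u)}M\norm{x-u}:\ u\notin S,\ \norm{x-u}\leq\frac{t(u)}M\Big\}.
\]
For the points $u$ occurring here, $t(u)$, $\ell(u)$, $w(u)$ are within a factor $2$ of their values at $x$. Comparison with $u=x$ and \eqref{eq:affine} show that $\norm{F-\oG}=O(\eta w)$, and that only points with $\norm{x-u}\leq t(x)/(16M)$ affect the infimum.

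Let $x\neq x'$ with $t(x)\geq t(x')$, and put $d:=\norm{x-x'}$. If $d\leq t(x)/(16M)$, then both $F_i(x)$ and $F_i(x')$ can be computed as infima over $u\in U_x$. By \eqref{eq:linear}, each competing function differs from the $i$th coordinate of $A_x$ by an $O(\ell(x)/M)$-Lipschitz function. Hence
\[
\norm{F(x)-F(x')}\leq\big(1+O(1/M)\big)\ell(x)d\leq\big(1+O(1/M)\big)\omega(d).
\]
Otherwise $w(x)\leq16M\omega(d)$. Applying Lemma~\ref{lem:rough2} to corresponding summands of $\oG(x)$ and $\oG(x')$ gives
\[
\norm{F(x)-F(x')}\leq(1+\eta)\,\omega\big((1+\sqrt m\,\delta)d\big)+O(\eta w(x))\leq\big(1+O(1/M)\big)\omega(d).
\]
It remains to take $M$ large enough.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

\subsection{Extension with side conditions}
To preserve a Lipschitz constant along with $\omega$ we use the following strengthening of \cite[Theorem~A]{AF}, which is the case $I=\emptyset$. The side conditions are only required to be solvable at each point. Over $\R$ and without definability, the statement is closely related to the theorem of Mart\'inez-Legaz and Svaiter \cite{MS} on convex functions bounded below by the duality product. The proof modifies the proximal construction of \cite{BW} by a correction term $W$.

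\begin{proposition}\label{prop:side}
Let $\{(x_i,y_i,\lambda_i,b_i)\}_{i\in I}$ be a definable family in $R^m\times R^n\times[0,1]\times R$, and suppose that
\[
Z:=\big\{(x,y):\norm{y-y_i}^2\leq\lambda_i\norm{x-x_i}^2+b_i\text{ for all $i\in I$}\big\}
\]
projects onto $R^m$. Then every definable non-expansive map $f\colon S\to R^n$ with graph in $Z$ extends to a definable non-expansive map $R^m\to R^n$ with graph in $Z$.
\end{proposition}
\begin{proof}
On the space of all $\xi=(t,p,q,h)\in R\times R^m\times R^n\times R$ consider the quadratic form
\[
\sigma(\xi):=th+\norm q^2-\norm p^2
\]
and its bilinear form $\sigma(\xi,\xi')$. Let $V$ be the hyperplane $t=1$. For $\xi,\xi'\in V$,
\begin{equation}\label{eq:sigma}
2\sigma(\xi,\xi')=\sigma(\xi)+\sigma(\xi')+\norm{p-p'}^2-\norm{q-q'}^2.
\end{equation}
For $\xi\in V$ and $x\in R^m$ put
\[
d_x(\xi):=\sigma(\xi)+\norm{x-p}^2=h+\norm q^2+\norm x^2-2\langle x,p\rangle.
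\]
Say that $z=(x,y)$ {\bf obeys} $\xi$ if $\norm{y-q}^2\leq d_x(\xi)$. By \eqref{eq:sigma} this means $\sigma(\xi,\xi_z)\geq0$, where $\xi_z:=(1,x,y,\norm x^2-\norm y^2)$.

Let $K_0$ be the convex set of $\xi\in V$ obeyed by all points of $Z$. We have $\sigma\geq0$ on $K_0$, since $Z$ has a point with $x=p$. A point $(x^*,y^*)$ which obeys all elements of $K_0$ lies in $Z$. Indeed, given $i\in I$, let $\xi\in V$ have
\[
p=\lambda_ix_i+(1-\lambda_i)x^*,\qquad q=y_i,\qquad\sigma(\xi)=b_i+\lambda_i(1-\lambda_i)\norm{x^*-x_i}^2.
\]
Then $d_x(\xi)=\lambda_i\norm{x-x_i}^2+(1-\lambda_i)\norm{x-x^*}^2+b_i$. So $\xi\in K_0$, and obeying $\xi$ is the $i$th inequality for $(x^*,y^*)$.

Let $K$ be the closed convex hull of $K_0$ and the $\xi_z$ with $z$ in the graph of $f$. Each such $z$ obeys all these generators, so $\sigma\geq0$ on $K$, and on the convex cone $C:=R^{\geq0}K$. It suffices to find a definable non-expansive $F$ whose graph obeys all elements of $K$. For $\xi\in C$ put
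\[
\widetilde\sigma(\xi):=\inf_{\xi'\in C}\sigma(\xi+\xi'),\qquad W(\xi):=\sigma(\xi)-\widetilde\sigma(\xi)=\sup_{\xi'\in C}\big({-2\sigma(\xi,\xi')}-\sigma(\xi')\big).
\]
Then $0\leq\widetilde\sigma\leq\sigma$, the function $W$ is convex and lower semicontinuous, and
\begin{equation}\label{eq:monotone}
\widetilde\sigma(\tau\xi+\xi')\geq\tau^2\,\widetilde\sigma(\xi)\qquad(\xi,\xi'\in C,\ \tau>0).
\end{equation}
For $x\in R^m$ consider the following function on $K$:
\[
J_x(\xi):=2d_x(\xi)-\widetilde\sigma(\xi)=h+W(\xi)+\norm{p-2x}^2+\norm q^2-2\norm x^2.
\]
We have $J_x(\xi)\geq\sigma(\xi)+2\norm{x-p}^2\geq0$, so $\sigma(\xi)$ and $p$ are bounded on each sublevel set. So is $q$, by \eqref{eq:sigma} and $\sigma(\xi+\xi')\geq0$ for a fixed $\xi'\in K$, and hence so is $h$. The sublevel sets are closed, so by (F2) the function $J_x$ has a minimizer.

Let $\xi$ minimize $J_x$ and $\xi'$ minimize $J_{x'}$. Convexity of $h+W$ gives
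\[
J_x(\xi')-J_x(\xi)\geq\norm{p-p'}^2+\norm{q-q'}^2.
\]
Adding the corresponding inequality for $J_{x'}$, we find
\[
\norm{q-q'}^2\leq2\langle x-x',p-p'\rangle-\norm{p-p'}^2\leq\norm{x-x'}^2.
\]
Thus $F(x):=q$ is well defined, definable and non-expansive.

Finally let $\xi$ minimize $J_x$, let $\xi'\in K$ be arbitrary, and put $\xi_\tau:=(1-\tau)\xi+\tau\xi'$ for $0<\tau<1$. Then
\[
d_x(\xi_\tau)=(1-\tau)d_x(\xi)+\tau d_x(\xi')-\tau(1-\tau)\norm{q-q'}^2,
\]
and \eqref{eq:monotone} gives $\widetilde\sigma(\xi)-\widetilde\sigma(\xi_\tau)\leq2\tau\widetilde\sigma(\xi)\leq2\tau d_x(\xi)$. Therefore
\[
0\leq J_x(\xi_\tau)-J_x(\xi)\leq2\tau\big(d_x(\xi')-(1-\tau)\norm{q-q'}^2\big).
\]
Dividing by $\tau$ and letting $\tau\to0$ shows that $(x,F(x))$ obeys $\xi'$.
\end{proof}

\subsection{Conclusion of the proof}
Part (1) of Theorem~\ref{thm:A} follows from Lemma~\ref{lem:examples} and Theorem~\ref{thm:acute}, and part (2) is Proposition~\ref{prop:general}. For the last assertion, suppose $f$ is $L$-Lipschitz and has a definable extension $G\colon R^m\to R^n$ with modulus $\omega$. (In case (2), replace $\omega$ by $(1+\varepsilon)\omega$.) The case $L=0$ is trivial, so after rescaling we have $L=1$.

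Let $\mathcal L$ be the set of $(\lambda,b)\in[0,1]\times R$ with $\theta(t)\leq\lambda t+b$ for all $t\geq0$. For a definable $H\colon R^m\to R^n$ put
\[
Z(H):=\big\{(x,y):\norm{y-H(x')}^2\leq\lambda\norm{x-x'}^2+b\text{ for all $x'\in R^m$, $(\lambda,b)\in\mathcal L$}\big\}.
\]
The graph of $G$ lies in $Z(G)$. So Proposition~\ref{prop:side} provides a definable non-expansive extension $F_1$ of $f$ with graph in $Z(G)$. By symmetry the graph of $G$ lies in $Z(F_1)$. So there is also a definable non-expansive extension $F_2$ of $f$ with graph in $Z(F_1)$.

The map $F:=\frac12(F_1+F_2)$ is a definable non-expansive extension of $f$. Let $x\neq x'$ and $t:=\norm{x-x'}^2$. If $\theta(t)\geq t$, then clearly $\norm{F(x)-F(x')}^2\leq\theta(t)$. Otherwise $\lambda(t)<1$, so $(\lambda(t),b(t))\in\mathcal L$, and the same bound follows from \eqref{eq:cross}. Hence $F$ has modulus $\omega$. \qed

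\medskip

Our arguments do not settle the following, even for $\omega(t)=t/(1+t)$.

\begin{question}
Does Theorem~\ref{thm:A}\,\textup{(2)} hold with $\varepsilon=0$ for every modulus?
\end{question}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

\noindent
Now $R=\R$. A H\"older map is locally definable exactly when its restrictions to balls are definable. When extending a locally definable map $f\colon S\to\R^n$ we may assume that its H\"older constant is $1$ and, by passing to the closure of the graph, that $S$ is closed.

\subsection{A counterexample}
Let $\alpha=1$ and $m,n\geq2$, and suppose (1) holds. We show that $\Z$ is definable. We write the example for $m=n=2$; further coordinates are set to $0$. Let $q_1,q_2,\dots$ enumerate the rationals in $[0,1]$, let $g(t):=\inf_{k\geq1}|t-1/k|$, and put
\[
S:=\big\{(\pm k,q_k):k=1,2,\dots\big\},\qquad f(s,t):=(s,g(t)).
\]
The map $f$ is non-expansive. It is locally definable, since $S$ meets each ball in a finite set. Let $F$ be a non-expansive extension of $f$. The point $F(0,q_k)$ has distance at most $k$ from both points $(\pm k,g(q_k))$, so it is their midpoint. By continuity, $F(0,t)=(0,g(t))$ for all $t\in[0,1]$. If $F$ is locally definable, then the zero set $\{0,1,\frac12,\frac13,\dots\}$ of $g$ is definable, and hence so is $\Z$. This proves (1)~$\Rightarrow$~(2).

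\subsection{The remaining Lipschitz cases}
Let $\alpha=1$. If $\Z$ is definable, then so is every closed set \cite[(37.6)]{Kechris}, and the classical Kirszbraun Theorem suffices. If $m=1$, extend $f$ affinely across the bounded components of $\R\setminus S$, and by constants across the unbounded ones.

Let $n=1$. The functions
\[
F^-(x):=\sup_{a\in S}\big(f(a)-\norm{x-a}\big),\qquad F^+(x):=\inf_{a\in S}\big(f(a)+\norm{x-a}\big)
\]
are non-expansive extensions of $f$, with $F^-\leq F^+$. As $\norm a\to\infty$ in $S$, put
\[
c^-:=\limsup\big(f(a)-\norm a\big)<\infty,\qquad c^+:=\liminf\big(f(a)+\norm a\big)>-\infty.
\]
If $S$ is bounded or $c^-=-\infty$, then on each ball only a bounded part of $S$ contributes to $F^-$, so $F^-$ is locally definable. Likewise $F^+$ is locally definable if $c^+=\infty$.

Suppose $c^-$ and $c^+$ are finite. If $\norm{a_j}\to\infty$, $f(a_j)-\norm{a_j}\to c\in\R$ and $a_j/\norm{a_j}\to u$, then $f(a_j)-\norm{x-a_j}$ converges locally uniformly to $\langle x,u\rangle+c$, an affine minorant of $F^-$. In the same way, sequences along which $f(a)+\norm a$ converges give affine majorants of $F^+$. Since $F^-\leq F^+$, all these affine functions have the same gradient $u$, and
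\[
\langle x,u\rangle+c^-\leq F^-(x)\leq F^+(x)\leq\langle x,u\rangle+c^+.
\]
If $c^-=c^+$, then $F^-$ is affine. Otherwise let $P(x):=\langle x,u\rangle+\frac12(c^-+c^+)$. Passing to subsequences as above shows that on any given ball,
\[
f(a)-\norm{x-a}<P(x)<f(a)+\norm{x-a}
\]
for all $a\in S$ of large enough norm. So $\max\{F^-,P\}$ and $\min\{F^+,P\}$ are locally definable. Hence so is the non-expansive extension
\[
\min\big\{F^+,\max\{F^-,P\}\big\}=\max\{F^-,P\}+\min\{F^+,P\}-P.
\]

\subsection{H\"older maps}
Let $\alpha<1$ and $D(x,x'):=\norm{x-x'}^\alpha$. We may assume $0\in S$ and $f(0)=0$. It suffices to extend $f$ to $S\cup B$, where $B=B(0,\varrho)$, by a map which is definable on $B$ and non-expansive for $D$; we then do this for $\varrho=1,2,\dots$ in turn. The idea is to replace the distant points of $S$ by finitely many linear inequalities.

Put $T:=2\varrho^\alpha$ and $S^*:=\{a\in S:\norm{f(a)}\geq\norm a^\alpha-T\}$. If $a\in S\setminus S^*$, $x\in B$ and $\norm y\leq\varrho^\alpha$, then $\norm{y-f(a)}\leq D(x,a)$. So such points $a$ impose no condition beyond the one imposed by $0$.

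Let $U$ be the compact set of limits of $f(a_j)/\norm{f(a_j)}$, where $a_j\in S^*$ and $\norm{a_j}\to\infty$. For such a sequence and $p\in S$ we have, since $\alpha<1$,
\[
\norm{f(a_j)}-\Big\langle f(p),\frac{f(a_j)}{\norm{f(a_j)}}\Big\rangle\leq D(a_j,p)=\norm{a_j}^\alpha+o(1).
\]
Hence
\begin{equation}\label{eq:halfspace}
\langle f(p),u\rangle\geq-T\qquad(p\in S,\ u\in U).
\end{equation}
Dividing by $\norm{f(p)}$ and letting $p$ tend to infinity in $S^*$ gives $\langle u',u\rangle\geq0$ for all $u,u'\in U$. So $0$ is not in the convex hull of $U$, and there is $v\in\R^n$ with $\langle v,u\rangle\geq1$ for all $u\in U$.

Let $\eta>0$ be a small rational, to be specified in terms of $\alpha$, $n$ and $v$ only. Take a finite $\eta/4$-net $U_0$ of $U$. For $u\in U_0$ put
\[
g_u(x):=\min_{p\in S}\big(\langle f(p),u\rangle+\eta D(x,p)\big).
\]
By \eqref{eq:halfspace}, the minimum is attained, and the minimizers stay bounded when $x$ does. Thus $g_u$ is definable on each ball. Choose $\varrho'\geq\varrho$ so that $B':=B(0,\varrho')$ contains all minimizers for $x\in B$ and $u\in U_0$.

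Next choose a closed ball $X\supseteq B'$ so large that for each $a\in S^*\setminus X$ there is $u\in U_0$ with
\begin{align}
\norm{y-f(a)}-\norm{y'-f(a)}&\leq-\langle y-y',u\rangle+\tfrac12\eta\norm{y-y'},\label{eq:far1}\\
D(p,a)-D(x,a)&\leq\tfrac12\eta D(x,p)\label{eq:far2}
\end{align}
for all $x,p\in B'$ and all $y,y'$ of norm at most $(\varrho')^\alpha$. This is possible because, as $a\to\infty$ in $S^*$, the gradient of $\norm{\,\cdot-f(a)}$ differs from $-f(a)/\norm{f(a)}$ by $o(1)$ and the gradient of $D(\cdot,a)$ tends to $0$, both uniformly on bounded sets. (If $U=\emptyset$, then $S^*$ is bounded.)

We apply Section~\ref{sec:acute} to $(X,D)$ and $f|(S\cap X)$, and use its notation $r$, $s$, $\tD$, $\gamma$. Recall that $\gamma$ depends only on $\alpha$ and $n$. Below, implicit constants depend only on $n$ and $v$. For $x\in X$ let
\[
C(x):=\big\{y\in\R^n:\langle y,u\rangle\geq g_u(x)\text{ for all $u\in U_0$}\big\}.
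\]
This is a definable family of closed convex sets, with $f(p)\in C(p)$ for $p\in S\cap X$ and
\begin{equation}\label{eq:C}
C(x')+\eta D(x,x')v\subseteq C(x).
\end{equation}
Take $G$ from Proposition~\ref{prop:rough} with $\varepsilon=\eta$, and let $H(x)$ be the point of $C(x)$ nearest to $G(x)$. Comparing with $f(p)$ for a point $p\in S\cap X$ nearest to $x$, we see that $\norm{G-H}=O(r)$. By \eqref{eq:C} and the variational inequality for nearest points,
\[
\big\langle G(x)-H(x),H(x')-H(x)\big\rangle\leq O\big(\eta\,r(x)D(x,x')\big).
\]
Add the same inequality with $x$ and $x'$ exchanged, and use $D\leq2n\tD$. This gives
\[
\norm{H(x)-H(x')}^2\leq\norm{G(x)-G(x')}^2+O\big(\eta\,s(x,x')\tD(x,x')\big).
\]
So $H$ satisfies \eqref{eq:rough} with $\varepsilon=C_0\eta$, where $C_0$ depends only on $n$ and $v$.

Fix $\eta$ so that $nC_0\eta\max\{2,\norm v\}\leq\gamma$. Let $F_0$ be the map obtained from $H$ by Lemma~\ref{lem:smooth}, and put
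\[
F(x):=F_0(x)+nC_0\eta\,r(x)v.
\]
Then $F$ is definable, $F=f$ on $S\cap X$, and $F(x)\in C(x)$ for all $x\in X$. Since $|r(x)-r(x')|\leq\min\{D(x,x'),s(x,x')\}$, the margin in Lemma~\ref{lem:smooth} shows that $F$ is non-expansive for $D$.

It remains to compare $x\in B$ with $a\in S^*\setminus X$. Take $u\in U_0$ as in \eqref{eq:far1}, and let $p\in S\cap B'$ be a minimizer for $g_u(x)$. Then $\langle F(x)-f(p),u\rangle\geq\eta D(x,p)$ and $\norm{F(x)-f(p)}\leq D(x,p)$. By \eqref{eq:far1} and \eqref{eq:far2},
\[
\norm{F(x)-f(a)}\leq\norm{f(p)-f(a)}-\tfrac12\eta D(x,p)\leq D(p,a)-\tfrac12\eta D(x,p)\leq D(x,a).
\]
So $f$ and $F|B$ together form the required extension to $S\cup B$. This completes the proof of Theorem~\ref{thm:B}. \qed

\end{document}
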